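\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fit}{\mathrm{Fit}}
\newcommand{\UT}{\mathrm{U}}
\newcommand{\p}{\mathfrak{p}}

\begin{document}

\title{Profinite isomorphism of polycyclic groups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

From a finite presentation of a group one can list its finite images, but comparing two such lists is another matter. Bridson and Wilton \cite{BW} showed that no algorithm can tell whether two finitely presented residually finite groups have isomorphic profinite completions. Virtually polycyclic groups behave better. Segal solved their ordinary isomorphism problem in \cite{S2}, and has recently proved

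\begin{mainthm}
\label{iso}\emph{\cite[Theorem 3]{S3}} There is an algorithm which takes finite presentations of two virtually polycyclic groups $G$ and $H$ and determines whether $\widehat{G}\cong\widehat{H}$.
\end{mainthm}

(Homomorphisms between profinite groups are understood to be continuous.) We give a short proof of this, by way of a stronger statement which does not appear in \cite{S3}.

\begin{mainthm}
\label{epi}There is an algorithm which takes finite presentations of two virtually polycyclic groups $G$ and $H$ and determines whether there is an epimorphism $\widehat{G}\rightarrow\widehat{H}$.
\end{mainthm}

Finitely generated profinite groups are Hopfian, so two of them are isomorphic as soon as each maps onto the other. Theorem \ref{iso} therefore follows from two applications of Theorem \ref{epi}. By contrast, the existence of an epimorphism $G\rightarrow H$ is undecidable even for nilpotent groups \cite{Re}.

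The overall plan is Segal's. One shows that, modulo a nilpotent normal subgroup, the map being sought may be taken to come from a homomorphism of discrete groups. There are countably many of these, and for each of them the rest of the problem is a system of polynomial equations, to which one applies a theorem of Ax.

\begin{mainthm}
\label{ax}\emph{\cite{A}} There is an algorithm which takes finitely many polynomials over $\Z$ and determines whether they have a common zero over $\Z_{p}$ for every prime $p$; equivalently, whether they have a common zero over $\widehat{\Z}$.
\end{mainthm}

The difficulty lies in the first step. In \cite{S3} it is handled by passing to `lattice-splittable' subgroups, classifying the maximal nilpotent supplements in their completions, forming semisimple splittings, and representing these so that an isomorphism becomes a conjugation of matrices. A theorem of Grunewald and Segal on congruence topologies \cite{GS2} is then applied to the diagonalizable parts.

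We replace all of this by one observation. If an element of $\widehat{H}$ belongs to a dense polycyclic subgroup, then in its action on the abelianized derived group it preserves a dense finitely generated subgroup, and so satisfies a monic polynomial over $\Z$. A lemma about algebraic units then forces its eigenvalues to be global units. That lemma is proved here in full. Asking only for an epimorphism also shortens the second step: nothing has to be computed in $G$, injectivity never has to be expressed, and neither Lie algebras nor canonical embeddings are needed.

Besides Theorem \ref{ax}, we use only textbook group theory and number theory, and two standard algorithms that are also used in \cite{S3}; see \S\ref{tech}. The new proof in \cite{S3} that the profinite genus is finite is not discussed here.

\section{Strategy of the proof}

Throughout, $G$ and $H$ are virtually polycyclic groups. Notation is collected at the end of this section. The key result concerns $H$ alone.

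\begin{proposition}
\label{rigid}Let $D$ be a dense virtually polycyclic subgroup of $\widehat{H}$. Then $D^{x}\leq\overline{\Fit(H)}\,H$ for some $x\in\widehat{H}$.
\end{proposition}

This is proved in \S\ref{rigidity}. It takes the place of Proposition 2.2 and Corollary 2.3 of \cite{S3}, which deal with isomorphisms.

Now let $G=\langle g_{1},\ldots,g_{d}\,;R\rangle$ be the given presentation. By \S\ref{algs} we can compute a torsion-free subgroup
\[
N=\langle a_{1},\ldots,a_{r}\rangle\vartriangleleft H
\]
of finite index in $\Fit(H)$. Note that $\overline{\Fit(H)}\,H=\overline{N}H$.

A \emph{candidate} is a pair $(\mathbf{h},S)$, where $\mathbf{h}=(h_{1},\ldots,h_{d})$ is a tuple of elements of $H$ and $S$ is a finite set of words in $d$ variables, such that
\[
H=N\langle h_{1},\ldots,h_{d}\rangle\quad\text{and}\quad w(\mathbf{h})\in N\ \text{ for all }w\in R\cup S.
\]
These conditions, when true, are witnessed by finitely many equalities between words in $H$. So the candidates can be recursively enumerated. Call a candidate \emph{successful} if there exist $v_{1},\ldots,v_{d}\in\overline{N}$ such that $\mathbf{vh}:=(v_{1}h_{1},\ldots,v_{d}h_{d})$ satisfies
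\begin{gather}
w(\mathbf{vh})=1\quad(w\in R),\label{rel}\\
a_{1},\ldots,a_{r}\in\overline{\langle w(\mathbf{vh})\mid w\in S\rangle}.\label{gen}
\end{gather}

\begin{proposition}
\label{equiv}There is an epimorphism $\widehat{G}\rightarrow\widehat{H}$ if and only if some candidate is successful.
\end{proposition}

\begin{proof}
Suppose that $(\mathbf{h},S)$ is successful. By (\ref{rel}), the assignment $g_{i}\mapsto v_{i}h_{i}$ defines a homomorphism $\widehat{G}\rightarrow\widehat{H}$. Its image is closed, and contains $\overline{N}$ by (\ref{gen}). The image therefore contains each $h_{i}$, hence contains $H$, and so equals $\widehat{H}$.

Conversely, let $\theta:\widehat{G}\rightarrow\widehat{H}$ be an epimorphism. Apply Proposition \ref{rigid} to $D=G\theta$. After following $\theta$ by an inner automorphism we have $G\theta\leq\overline{N}H$, say $g_{i}\theta=v_{i}h_{i}$ with $v_{i}\in\overline{N}$ and $h_{i}\in H$. Then (\ref{rel}) holds. Using the standard facts (\ref{facts}) below, we see that $\theta$ induces a homomorphism
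\[
\alpha:G\rightarrow\overline{N}H/\overline{N}=H/N,\qquad g_{i}\mapsto Nh_{i}.
\]
Its image is dense in $\widehat{H/N}$, and so is the whole of $H/N$. Let $K=\ker\alpha$, and choose a finite set of words $S$ such that the elements $w(g_{1},\ldots,g_{d})$, $w\in S$, generate $K$. Then $(\mathbf{h},S)$ is a candidate.

The composite $\widehat{G}\rightarrow\widehat{H}\rightarrow\widehat{H/N}$ is the continuous extension of $\alpha$, so its kernel is $\overline{K}$. Thus $\overline{K}$ is the full inverse image of $\overline{N}$ under $\theta$. As $\theta$ is onto, $\overline{K}\theta=\overline{N}$, and this gives (\ref{gen}).
\end{proof}

\begin{proposition}
\label{equations}From a candidate one can effectively construct a finite system of polynomial equations over $\Z$ that has a solution over $\widehat{\Z}$ if and only if the candidate is successful.
\end{proposition}

The system is written down in \S\ref{dio}.

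\bigskip

\textbf{Proof of Theorem \ref{epi}.} Alternate between two searches.

\medskip

\emph{Procedure 1:} Go through the finite groups, and halt on reaching one that is an image of $H$ but not of $G$. (For each finite group this is a finite check on the two presentations.)

\medskip

\emph{Procedure 2:} Go through the candidates, testing each by Proposition \ref{equations} and Theorem \ref{ax}, and halt on reaching a successful one.

\medskip

By Proposition \ref{equiv}, Procedure 2 halts exactly when $\widehat{G}$ maps onto $\widehat{H}$. If Procedure 1 halts, there is clearly no such map. If it runs for ever, the sets of epimorphisms $G\rightarrow H/M$, for $M\vartriangleleft H$ of finite index, form an inverse system of non-empty finite sets. A point of the inverse limit is a homomorphism $G\rightarrow\widehat{H}$ with dense image, and this extends to an epimorphism $\widehat{G}\rightarrow\widehat{H}$. So exactly one procedure halts, and it gives the answer. \ \rule{0.5em}{0.5em}

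\bigskip

\emph{Notation}

\medskip

\noindent Maps are written on the right.

\smallskip

\noindent\begin{tabular}{@{}ll}
$\widehat{X}$, $\overline{X}$ & profinite completion; closure in the ambient profinite group\\
$X'$, $\gamma_{i}(X)$ & derived group; $i$th term of the lower central series\\
$\Fit(X)$ & largest nilpotent normal subgroup\\
$E^{m}$ & subgroup of $m$th powers in the abelian group $E$\\
$\UT_{n}$ & upper unitriangular $n\times n$ matrices\\
$\mathfrak{o}_{k}$, $\mu_{m}$ & integers of the number field $k$; group of $m$th roots of unity
\end{tabular}

\section{Technicalities\label{tech}}

\subsection{Polycyclic groups}

For the following see \cite{S1}, Chapters 1, 2 and 10. Subgroups and quotients of $H$ are again virtually polycyclic, and in particular finitely generated. The group $H$ embeds in $\widehat{H}$, and for $A\leq H$ and $M\vartriangleleft H$ the natural maps give
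\begin{equation}
\overline{A}=\widehat{A},\qquad\overline{A}\cap H=A,\qquad\widehat{H}/\overline{M}=\widehat{H/M}.\label{facts}
\end{equation}
By a theorem of Mal'cev, $H$ has a normal subgroup of finite index whose derived group is nilpotent.

We also need \emph{Hall's criterion} \cite[5.2.10]{Ro}: if $Y\vartriangleleft X$ and both $Y$ and $X/Y'$ are nilpotent, then $X$ is nilpotent.

\subsection{Algorithms\label{algs}}

From a finite presentation of $H$ one can compute generators and a finite presentation for a torsion-free subgroup $N\vartriangleleft H$ of finite index in $\Fit(H)$, namely the subgroup generated by the $e$th powers in $\Fit(H)$ for a suitable $e$ \cite{BCRS}. From a finite presentation of a torsion-free nilpotent group $N$ one can compute an embedding $N\rightarrow\UT_{n}(\Z)$ for some $n$ \cite[Algorithm E]{GS1}. Any embedding will serve our purpose.

\subsection{Number fields}

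The unit group $\mathfrak{o}_{k}^{\ast}$ is finitely generated. In a Galois extension of number fields of degree $t$, the primes of the base field that split completely have Dirichlet density $1/t$ \cite[Chapter VII, \S13]{N}.

\section{Rigidity\label{rigidity}}

\subsection{Units}

Let $k$ be a number field and $E=\mathfrak{o}_{k}^{\ast}$. For each maximal ideal $\p$ of $\mathfrak{o}_{k}$, reduction modulo $\p$ extends to a homomorphism $\pi_{\p}:\widehat{E}\rightarrow(\mathfrak{o}_{k}/\p)^{\ast}$.

\begin{lemma}
\label{units}Let $u\in\widehat{E}$ and $\lambda_{1},\ldots,\lambda_{s}\in E$. Suppose that for every $\p$ we have $u\pi_{\p}\in\{\lambda_{1}\pi_{\p},\ldots,\lambda_{s}\pi_{\p}\}$. Then $u\in E$.
\end{lemma}

No novelty is claimed for this lemma. It is in the spirit of \cite{GS2}, and is a variant of the theorem of Sun and of Liu and Xu on finite subschemes of tori \cite[\S5]{LX}. The method goes back to Chevalley \cite{C}. The descent in the third paragraph of the proof is a case of Schinzel's theorem on abelian binomials \cite{Sch}, and the argument for it is a well-known form of Sah's lemma.

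\medskip

\begin{proof}
Let $\omega$ be the number of roots of unity in $k$, and put $e=s!\,\omega$. We claim that
\begin{equation}
\text{for each }m\geq1\text{ there exists }i\text{ with }(u\lambda_{i}^{-1})^{e}\in\widehat{E}^{m}.\label{claim}
\end{equation}
Granting this, let $m$ run through $1!,2!,3!,\ldots$. Some $i$ occurs infinitely often, and for this $i$ we get $(u\lambda_{i}^{-1})^{e}=1$. Since $E$ is finitely generated, all torsion elements of $\widehat{E}$ lie in $E$. Hence $u\in E$.

To prove (\ref{claim}), choose $b\in E\cap u\widehat{E}^{m}$ and put $b_{i}=b\lambda_{i}^{-1}$. Let $F=k(\mu_{m})$ and $F_{i}=F(\beta_{i})$, where $\beta_{i}^{m}=b_{i}$. If $\mathfrak{P}\nmid m$ is a prime of $F$, then by hypothesis some $b_{i}$ is an $m$th power modulo $\mathfrak{P}$. By Hensel's lemma $X^{m}-b_{i}$ splits over the completion $F_{\mathfrak{P}}$, so $\mathfrak{P}$ splits completely in $F_{i}$. Comparing densities gives $\sum_{i}1/[F_{i}:F]\geq1$, so $t:=[F_{i}:F]\leq s$ for some $i$. Taking norms to $F$ in the equation $\beta_{i}^{m}=b_{i}$ shows that $b_{i}^{t}$ is an $m$th power in $F$. Thus
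\[
c:=b_{i}^{s!}=y^{m}\quad\text{for some }y\in F.
\]

It remains to descend to $k$. The group $\Gamma=\mathrm{Gal}(F/k)$ is abelian, and each $\sigma\in\Gamma$ acts on $\mu_{m}$ by raising to some power $n_{\sigma}\in\Z$. Put $z=y^{\sigma}y^{-n_{\sigma}}$. For $\tau\in\Gamma$ we have $y^{\tau}=\zeta y$ with $\zeta\in\mu_{m}$, whence
\[
z^{\tau}=(\zeta y)^{\sigma}(\zeta y)^{-n_{\sigma}}=z.
\]
So $z\in k$, and as $z^{m}=c^{1-n_{\sigma}}$ we have $z\in E$. The order $q$ of $c$ in $E/E^{m}$ therefore divides every $n_{\sigma}-1$, as well as $m$. This means that $\Gamma$ fixes $\mu_{q}$ pointwise, so $q\mid\omega$. Hence $b_{i}^{e}=c^{\omega}\in E^{m}$, and (\ref{claim}) follows.
\end{proof}

\subsection{Proposition \ref{rigid}}

Choose $H_{0}\vartriangleleft H$ of finite index with $H_{0}'$ nilpotent. Let $T$ be the torsion subgroup of $V=H_{0}'/H_{0}''$, and put $L=V/T\cong\Z^{l}$. The group $H$ acts on $L$ by conjugation, and $H_{0}$ acts by commuting matrices. So
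\[
C=\{h\in H_{0}\mid h\text{ acts unipotently on }L\}
\]
is a normal subgroup of $H$ containing $H_{0}'$.

The centralizer $C_{1}$ of $T$ in $C$ is normal in $H$, contains $H_{0}'$, and has finite index in $C$. It acts nilpotently on $V$, so $C_{1}/H_{0}''$ is nilpotent, and then $C_{1}$ is nilpotent by Hall's criterion. Consequently
\[
\overline{C}H=\overline{C_{1}}H\leq\overline{\Fit(H)}\,H,
\]
and it suffices to conjugate $D$ into $\overline{C}H$.

\bigskip

\emph{Step 1: the group $D_{0}=D\cap\overline{H_{0}}$ is contained in $\overline{C}H_{0}$.}

\medskip

Since $\overline{H_{0}}$ is open, $D_{0}$ is dense in it, and so $D_{0}'$ is a dense subgroup of $\overline{H_{0}'}$. By (\ref{facts}), $\widehat{L}$ is a quotient of $\overline{H_{0}'}$, on which $\overline{H_{0}}$ acts by conjugation. The image $W$ of $D_{0}'$ in $\widehat{L}$ is dense, torsion-free and $D_{0}$-invariant. It is also \emph{finitely generated}, because $D$ is virtually polycyclic.

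Fix $g\in D_{0}$, and let $f\in\Z[X]$ be its characteristic polynomial on $W$. As $g$ acts invertibly on $W$, the roots $\lambda_{1},\ldots,\lambda_{s}$ of $f$ are algebraic units. Now $f(g)$ kills $W$, so it kills $\widehat{L}$, and hence also $L/pL=\widehat{L}/p\widehat{L}$ for every prime $p$.

Take a number field $k$ that contains the $\lambda_{j}$ and over which the action of $H_{0}$ on $L$ can be made triangular. The diagonal entries are homomorphisms $\chi_{1},\ldots,\chi_{l}:H_{0}\rightarrow E=\mathfrak{o}_{k}^{\ast}$, and we extend them to $\overline{H_{0}}\rightarrow\widehat{E}$. Let $\p$ lie over $p$. Then $h\chi_{i}\pi_{\p}$ is an eigenvalue of $h$ on $L/pL$ for every $h\in H_{0}$, and by continuity for every $h\in\overline{H_{0}}$. In particular $g\chi_{i}\pi_{\p}$ is a root of $f$ modulo $\p$, that is, one of the $\lambda_{j}\pi_{\p}$. Lemma \ref{units} now shows that $g\chi_{i}\in E$ for each $i$.

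The map $\chi=(\chi_{1},\ldots,\chi_{l})$ embeds $H_{0}/C$ in the finitely generated abelian group $\Lambda=E\times\cdots\times E$. By (\ref{facts}), its extension $\overline{H_{0}}\rightarrow\widehat{\Lambda}$ has kernel $\overline{C}$, and
\[
g\chi\in\overline{H_{0}\chi}\cap\Lambda=H_{0}\chi.
\]
Therefore $g\in\overline{C}H_{0}$.

\bigskip

\emph{Step 2: the finite extension.}

\medskip

Here we follow \cite[\S4.3]{S3}, ignoring the topology. Put $B=\overline{C}H_{0}$. This subgroup is normalized by $H$, and also by $\overline{H_{0}}$ since $\overline{H_{0}}/\overline{C}$ is abelian. So $B$ is normal in $\overline{H_{0}}H=\widehat{H}$. The group $A=\overline{H_{0}}/B$ is the quotient of $\widehat{H_{0}/C}$ by $H_{0}/C$, and so is a direct sum of copies of $\widehat{\Z}/\Z$. It is thus divisible and torsion-free.

Both $H$ and $D$ are dense, so each supplements the open subgroup $\overline{H_{0}}$. Each meets $\overline{H_{0}}$ inside $B$, by (\ref{facts}) and Step 1 respectively. Hence $HB/B$ and $DB/B$ are complements to $A$ in $\widehat{H}/B$. The first cohomology of a finite group with coefficients in a $\Q$-vector space vanishes, so these complements are conjugate. For some $x\in\widehat{H}$ we therefore have
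\[
D^{x}\leq HB=\overline{C}H,
\]
as required. \ \rule{0.5em}{0.5em}

\section{The Diophantine system\label{dio}}

Finally we prove Proposition \ref{equations}. Use \S\ref{algs} to identify $N$ with a subgroup of $\UT_{n}(\Z)$. The completion of $\UT_{n}(\Z)$ is $\UT_{n}(\widehat{\Z})$, because the $m$th powers of the elementary matrices generate its congruence subgroup of level $m$. So by (\ref{facts}) we may identify $\overline{N}=\widehat{N}$ with the closure of $N$ in $\UT_{n}(\widehat{\Z})$. If an element of $H$ is known to lie in $N$, we can find its matrix by searching for an expression for it as a word in $\mathbf{a}=(a_{1},\ldots,a_{r})$.

\bigskip

\emph{Parametrizing closed subgroups}

\medskip

For $u\in\UT_{n}(\widehat{\Z})$ and $z\in\widehat{\Z}$ we have
\begin{equation}
u^{z}=\sum_{j=0}^{n-1}\binom{z}{j}(u-1)^{j},\label{binom}
\end{equation}
by the binomial theorem for $z\in\mathbb{N}$ and by continuity in general.

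Given a finite tuple $\mathbf{b}$ in $\UT_{n}(\widehat{\Z})$, let $c_{1},\ldots,c_{t}$ be all the left-normed commutators of weights $1,\ldots,n-1$ in its members, listed in order of weight. Set
\[
P(\mathbf{b};\mathbf{z})=c_{1}^{z_{1}}\cdots c_{t}^{z_{t}}\qquad(\mathbf{z}\in\widehat{\Z}^{t}).
\]
By (\ref{binom}), which also covers inverses, the entries of $P(\mathbf{b};\mathbf{z})$ are explicit polynomials over $\Q$ in $\mathbf{z}$ and the entries of $\mathbf{b}$. Moreover
\begin{equation}
\overline{\langle\mathbf{b}\rangle}=\{P(\mathbf{b};\mathbf{z})\mid\mathbf{z}\in\widehat{\Z}^{t}\}.\label{param}
\end{equation}
Indeed, the right-hand side is compact and is contained in $\overline{\langle\mathbf{b}\rangle}$. It contains $X=\langle\mathbf{b}\rangle$, since $\gamma_{n}(X)=1$ and the commutators of weight $j$ generate the abelian group $\gamma_{j}(X)/\gamma_{j+1}(X)$.

\bigskip

\emph{The equations}

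\medskip

Fix a candidate $(\mathbf{h},S)$. By (\ref{param}), the general choice of $v_{1},\ldots,v_{d}\in\overline{N}$ is
\[
v_{i}=P(\mathbf{a};\mathbf{x}_{i}),
\]
where $\mathbf{x}=(\mathbf{x}_{1},\ldots,\mathbf{x}_{d})$ is a tuple of unknowns in $\widehat{\Z}$. Conjugation by any $y\in H$ is a continuous automorphism of $\overline{N}$, so
\[
v_{i}^{y}=P(a_{1}^{y},\ldots,a_{r}^{y};\mathbf{x}_{i}),
\]
and the $a_{j}^{y}\in N$ are integer matrices that we can compute.

Let $w\in R\cup S$. Moving all the $h_{i}$ to the right expresses $w(\mathbf{vh})$ as a product of terms $(v_{i}^{y})^{\pm1}$, with explicit $y\in H$, followed by $w(\mathbf{h})\in N$. Thus
\[
w(\mathbf{vh})=M_{w}(\mathbf{x}),
\]
where $M_{w}$ is a computable matrix of polynomials over $\Q$. Using (\ref{param}) again, we see that the candidate is successful if and only if the system
\begin{align*}
M_{w}(\mathbf{x})&=1\qquad(w\in R),\\
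P\bigl((M_{w}(\mathbf{x}))_{w\in S}\,;\mathbf{z}_{j}\bigr)&=a_{j}\qquad(j=1,\ldots,r)
\end{align*}
has a solution $\mathbf{x},\mathbf{z}_{1},\ldots,\mathbf{z}_{r}$ over $\widehat{\Z}$. Equate matrix entries and clear denominators, which does not change the solutions as $\widehat{\Z}$ is torsion-free. The result is the required system over $\Z$. This proves Proposition \ref{equations}, and with it Theorems \ref{epi} and \ref{iso}. \ \rule{0.5em}{0.5em}

\begin{thebibliography}{BCRS}

\bibitem[A]{A} J. Ax, Solving diophantine problems modulo every prime, \emph{Ann. of Math.} \textbf{85} (1967), 161--183.

\bibitem[BCRS]{BCRS} G. Baumslag, F. B. Cannonito, D. J. S. Robinson and D. Segal, The algorithmic theory of polycyclic-by-finite groups, \emph{J. Algebra} \textbf{142} (1991), 118--149.

\bibitem[BW]{BW} M. R. Bridson and H. Wilton, The isomorphism problem for profinite completions of finitely presented, residually finite groups, \emph{Groups Geom. Dyn.} \textbf{8} (2014), 733--745.

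\bibitem[C]{C} C. Chevalley, Deux th\'eor\`emes d'arithm\'etique, \emph{J. Math. Soc. Japan} \textbf{3} (1951), 36--44.

\bibitem[GS1]{GS1} F. Grunewald and D. Segal, Some general algorithms. II: Nilpotent groups, \emph{Ann. of Math.} \textbf{112} (1980), 585--617.

\bibitem[GS2]{GS2} F. Grunewald and D. Segal, On congruence topologies in number fields, \emph{J. reine angew. Math.} \textbf{311/312} (1979), 389--396.

\bibitem[LX]{LX} Q. Liu and F. Xu, Very strong approximation for certain algebraic varieties, \emph{Math. Ann.} \textbf{363} (2015), 701--731; arXiv:1405.1988.

\bibitem[N]{N} J. Neukirch, \emph{Algebraic number theory}, Springer, Berlin, 1999.

\bibitem[Re]{Re} V. N. Remeslennikov, An algorithmic problem for nilpotent groups and rings, \emph{Siberian Math. J.} \textbf{20} (1979), 761--764.

\bibitem[Ro]{Ro} D. J. S. Robinson, \emph{A course in the theory of groups}, 2nd ed., Springer, New York, 1996.

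\bibitem[Sch]{Sch} A. Schinzel, Abelian binomials, power residues and exponential congruences, \emph{Acta Arith.} \textbf{32} (1977), 245--274.

\bibitem[S1]{S1} D. Segal, \emph{Polycyclic groups}, Cambridge Tracts in Math. \textbf{82}, Cambridge Univ. Press, 1983.

\bibitem[S2]{S2} D. Segal, Decidable properties of polycyclic groups, \emph{Proc. London Math. Soc.} (3) \textbf{61} (1990), 497--528.

\bibitem[S3]{S3} D. Segal, Polycyclic groups and profinite isomorphism, arXiv:2605.28310 (2026).

\end{thebibliography}

\end{document}
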